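# Probabilistic Window Mean-Payoff: A Single Three-Step Deadline Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A soft deadline requires that, after every history, a goal is reached within $\ell$ steps with probability at least $p$. It is the simplest case of the probabilistic window mean-payoff property that Bordais, Guha and Raskin proposed for Markov decision processes.

We show that the existence of a strategy meeting one soft deadline is undecidable, for every fixed $\ell\ge 3$ and every fixed rational $p\in(0,1)$. Thus PCTL synthesis is undecidable already for the formula $\mathsf{AG}\,\mathbb P_{\ge 1/2}(\mathsf F^{\le 3}\,\mathsf{Good})$. The length three is optimal: for $\ell\le 2$, the problem is decidable with arbitrary weights.

We then study approximation. The optimal probability can be computed to any precision $\varepsilon$, and the associated gap problem is EXPTIME-complete when $\ell$ and $1/\varepsilon$ are given in unary. The shortest deadline achievable with a given probability can be approximated within a factor $3/2$, up to rounding, but no algorithm achieves a factor below $4/3$. When both the probability and the deadline are relaxed, there is an efficient polynomial-time approximation scheme.

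## 1 Introduction

A controller for a Markov decision process (MDP) can perform well in the long run and still behave badly over long stretches of time. Window objectives [3] exclude this by requiring good performance inside a window of bounded length that slides along the path.

Bordais, Guha and Raskin [1] showed how to optimize the expected window mean-payoff in an MDP. They also pointed out a limitation of this measure. Inside an end component, its prefix-independent version is the value of a two-player game, so the transition probabilities play no role there. They therefore proposed a second definition: *after every history, the next window must be good with probability at least $p$.* They proved that checking this property is PP-hard for Markov chains and that strategies need randomization. They gave no algorithm for MDPs.

With weights in $\{0,1\}$, the property specializes to the soft deadline

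$$\mathsf{AG}\ \mathbb P_{\ge p}\big(\mathsf F^{\le \ell}\,\mathsf{Good}\big). \tag{1}$$

Soft deadlines were the original motivation for the logic PCTL [4], and an instance of (1) is the opening example in the later study of window synthesis [2]. Synthesis is known to be undecidable for rich logics containing (1) [5, 2]. To our knowledge, the case of (1) itself has remained open.

There are reasons to expect it to be easy. The formula has a single inequality, and no disjunction or comparison between probabilities. Reaching the goal earlier never hurts. Moreover, every mixture of winning strategies is winning, which makes it difficult to force discrete choices.

**Main contributions.** First, we prove that synthesis for (1) is coRE-complete for every fixed $\ell\ge3$ and every fixed rational $p\in(0,1)$ (Theorem 4). Undecidability persists for finite-memory strategies and for the prefix-independent version of the property (Corollary 8). For $\ell\le2$, the problem of [1] is in PSPACE with arbitrary weights (Theorem 3). This determines exactly the window lengths for which that problem is decidable.

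Second, we show that the optimal probability can be approximated within $\varepsilon$, in time polynomial in the MDP and in $1/\varepsilon$ for fixed $\ell$ (Theorem 9). When $\ell$ is part of the input, the problem is EXPTIME-complete (Theorem 10).

Finally, we consider the shortest deadline that can be met with probability $p$. It can be approximated within a factor $3/2$, up to rounding, and a relaxation of $p$ brings the factor arbitrarily close to $1$ in polynomial time (Theorem 11). Without relaxing $p$, no factor below $4/3$ is computable (Theorem 13).

**Related works.** Window objectives in MDPs and stochastic games are also studied in [7, 8, 9]. These papers consider the probability of a set of paths defined by windows. Here, every history carries its own probability constraint.

PCTL synthesis was introduced in [6] and shown undecidable in [5]. The closest work is by Bordais, Busatto-Gaston, Guha and Raskin [2]. They study global window formulas, in a logic with Boolean connectives and linear comparisons between probabilities. They prove decidability for deterministic strategies and for memoryless strategies. For general strategies, they prove coRE-completeness of the flat, non-strict fragment. Theorem 4 obtains that lower bound from (1) alone.

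Our reduction builds on several earlier ideas. Chodil and Kučera [10] encode counter values as extreme points of a planar convex set, in their work on PCTL satisfiability. Monniaux [11] places the configurations of a machine on a parabola to make them extreme. The generation of $x^2$ by an expanding map of the interval appears, for instance, in [17]. The encoding of two counters by prime powers is Minsky's [12]. What we add is a way to enforce both the parabola and the computation with one monotone inequality. Our approximation algorithm uses promised values, in the manner of the self-generating sets of [13].

**Structure of the paper.** Section 2 gives the definitions. Section 3 treats the exact problem. Section 4 approximates the probability, and Section 5 approximates the deadline. Section 6 summarizes the results.

## 2 Preliminaries

### 2.1 Weighted Markov Decision Processes

We write an MDP as $\Gamma=\langle S,E,Act,s_{init},w,\mathbb P\rangle$, where $S$ and $Act$ are finite. Every state $s$ has a nonempty set $Act(s)$ of actions, and each of them gives a rational distribution $\mathbb P(s,a,\cdot)$ on $S$. The set $E$ of edges consists of the triples $(s,a,s')$ of positive probability, and $w:E\to\mathbb Q$ gives their weights.

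A *history* of length $t$ is a path $s_0a_0\dots a_{t-1}s_t$ with $s_0=s_{init}$. A *strategy* maps each history to a distribution on $Act(s_t)$. Once a strategy is fixed, a history is *consistent* if it has positive probability. We then write $\Pr_h$ and $\mathbb E_h$ for probability and expectation conditioned on $h$.

A strategy is *simple* if it uses rational probabilities and is implemented by a finite deterministic automaton that reads only the states.

The *outcome* of an edge $(s,a,s')$ is the pair $(w(s,a,s'),s')$. Every action induces a distribution on outcomes. We denote by $\Delta_s$ the convex hull of these distributions over $a\in Act(s)$.

### 2.2 Decision Problems

Fix a length $\ell\ge1$ and a threshold $\lambda\in\mathbb Q$. A sequence of $\ell$ weights is *good* if some nonempty prefix has mean at least $\lambda$.

A strategy is *$(p,\ell,\lambda)$-winning* if, after every consistent history, the next $\ell$ weights are good with conditional probability at least $p$. This is the property written $\forall\Box\varphi_{GW}(p,\ell,\lambda)$ in [1]. The *probabilistic window problem* asks whether such a strategy exists, for given $\Gamma,\ell,\lambda$ and rational $p$.

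When the weights are in $\{0,1\}$ and $\lambda=1/\ell$, a sequence is good exactly when it contains a $1$. In this case we say that a winning strategy *meets deadline $\ell$ with probability $p$*.

### 2.3 Two First Results

The first result lets us describe controllers that have hidden memory. A *controlled process* of $\Gamma$ is a random sequence $s_0,w_0,s_1,w_1,\dots$ with $s_0=s_{init}$, together with a filtration $(\mathcal F_t)$, such that:

- $s_0,w_0,\dots,s_t$ are $\mathcal F_t$-measurable;
- the law of $(w_t,s_{t+1})$ given $\mathcal F_t$ lies in $\Delta_{s_t}$ almost surely.

**Lemma 1.** *Suppose that a controlled process satisfies $\Pr(w_t\dots w_{t+\ell-1}\text{ is good}\mid\mathcal F_t)\ge p$ almost surely, for every $t$. Then $\Gamma$ has a $(p,\ell,\lambda)$-winning strategy.*

*Proof.* Let $u$ be an initial sequence of $t$ outcomes that has positive probability. The law of the next outcome given $u$ is an average of points of $\Delta_{s_t}$, so some distribution on $Act(s_t)$ induces it. Play this distribution after every history whose outcomes are $u$. After such a history, the future outcomes have the law of the process conditioned on $u$. The event $u$ belongs to $\mathcal F_t$, so the next window is good with probability at least $p$. ∎

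The second result is in essence the upper bound of [2]. We prove it with realization weights [14], which we use again later.

**Proposition 2.** *The probabilistic window problem is in coRE.*

*Proof.* Take variables $r(h),r(h,a)\in[0,1]$ for all histories $h$ and available actions $a$. For $h$ ending in $s$, impose

$$r(s_{init})=1,\qquad \sum_a r(h,a)=r(h),\qquad r(has')=r(h,a)\,\mathbb P(s,a,s').$$

The solutions are exactly the probabilities that strategies assign to histories. A strategy is winning if and only if, for every $h$,

$$\sum_{h'}r(h')\ \ge\ p\,r(h), \tag{2}$$

where $h'$ ranges over the extensions of $h$ by a good window. By compactness, this countable linear system is infeasible if and only if a finite subsystem is infeasible. The latter condition is recursively enumerable. ∎

## 3 Probabilistic Window Mean-Payoff in Markov Decision Processes

### 3.1 Algorithm

**Theorem 3.** *For $\ell\le2$, the probabilistic window problem is in PSPACE. If a winning strategy exists, then there is one that depends only on the last outcome.*

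*Proof.* Let $o$ be an outcome and $\mu$ a distribution on outcomes. Let $V(o,\mu)$ be the probability that the window beginning with $o$ is good when the next outcome has law $\mu$. This is well defined because $\ell\le 2$, and it is affine in $\mu$.

Fix a winning strategy. Let $U$ be the set of last outcomes of its consistent histories. For each consistent $h$, let $\mu_h$ be the law of the next outcome. It is supported in $U$. For $o\in U$, let $V^*(o)$ be the supremum of $V(o,\mu_h)$ over the consistent histories with last outcome $o$. Since the strategy is winning, every $\mu=\mu_h$ satisfies

$$\sum_{o'\in U}\mu(o')\,V^*(o')\ge p. \tag{3}$$

For $o=(w,s)\in U$, take a convergent sequence of laws $\mu_h$ that approaches the supremum $V^*(o)$. Its limit $\mu_o$ lies in $\Delta_s$, is supported in $U$, satisfies (3), and has $V(o,\mu_o)=V^*(o)$.

Now keep the first move of the given strategy, and play $\mu_o$ after each outcome $o$. The probability of a good window is then always the left-hand side of an instance of (3), so this strategy is winning.

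The existence of a winning strategy of this form is an existential sentence over the reals of polynomial size. Its variables describe $U$, the first move, and one distribution on actions for each outcome. Such sentences are decidable in PSPACE [15]. ∎

### 3.2 Hardness

We use deterministic two-counter machines that start with both counters at zero and have two halting instructions, *accept* and *reject*. The set of rejecting machines is RE-complete, and no decidable set separates the accepting machines from the rejecting ones. Both facts follow from Minsky's simulation of Turing machines [12].

**Theorem 4.** *Fix $\ell\ge3$ and a rational $p\in(0,1)$. From a two-counter machine $M$, one can compute an MDP $\Gamma_M$ with weights in $\{0,1\}$ such that:*

1. *some strategy meets deadline $\ell$ with probability $p$ if and only if $M$ does not reject;*
2. *if $M$ accepts, then a simple strategy does so.*

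*Hence the problem is coRE-complete, and it is undecidable for every class of strategies that contains the simple ones.*

The idea is as follows. At every other step, the controller announces a number $x\in[0,1]$ by tossing a coin of bias $x$. At the following step, it announces a number $y$ in the same way. Windows of length three compare each announcement with the average of the next announcements of the same kind. These inequalities force $y\ge x^2$ everywhere. A point of the parabola $y=x^2$ is not a proper average of points on or above it. So a controller that starts on the parabola has to transmit $x$ exactly along every branch.

We proceed through three lemmas, which lead from machines to affine programs, then to linear scores, and then to deadlines.

#### From machines to affine programs

An *affine program* has a finite set $Q$ of locations. Every location has a finite nonempty set of *rules*. A rule is a finite, possibly empty, set of *branches*. A branch $e$ consists of a target location $q_e$ and a map

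$$f_e(x)=\alpha_ex+\beta_e,\qquad \alpha_e,\beta_e\in\mathbb Q,\quad \alpha_e>0.$$

Branches of different rules are regarded as distinct.

A set $Z\subseteq Q\times[0,1]$ is *invariant* if, for every $(q,x)\in Z$, some rule of $q$ has $(q_e,f_e(x))\in Z$ for all its branches $e$. A pair is *safe* if it belongs to an invariant set. Thus a pair in $Q\times[0,1]$ is safe if and only if one of its rules leads only to safe pairs. A pair with $x\notin[0,1]$ is never safe.

The program is *expanding* if every rule $r$ is equipped with a rational probability distribution $(\theta_e)_{e\in r}$ of full support such that

$$\sum_{e\in r}\frac{\theta_e}{\alpha_e^2}\le\frac12. \tag{4}$$

**Lemma 5.** *From $M$, one can compute an expanding affine program and a location $q_0$ such that $(q_0,1)$ is safe if and only if $M$ does not reject. If $M$ accepts, then $(q_0,1)$ lies in a finite invariant set of pairs with rational values.*

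*Proof.* Name the counters $2$ and $3$, and encode their values $n_2,n_3$ by $x=2^{-n_2}3^{-n_3}$. The locations are the instructions of $M$, with $q_0$ the initial one, and a location $T_J$ for every nonempty $J\subseteq\{2,3\}$. The rules are as follows.

| Location | Rules |
|---|---|
| accept | $\emptyset$ (one empty rule) |
| reject | $\{(\text{accept},\,x+1)\}$ |
| $T_J$ | $\{(\text{accept},\,x-1)\}$, and $\{(T_J,\,jx)\}$ for each $j\in J$ |
| increment $j$, go to $q'$ | $\{(q',\,x/j)\}$ |
| if counter $j$ is zero go to $q'$, else decrement it and go to $q''$ | $\{(q',x),(T_{\{5-j\}},x)\}$ and $\{(q'',jx),(T_{\{2,3\}},jx)\}$ |

Let $0<x\le1$. The pair $(\text{reject},x)$ is not safe. The first rule of $T_J$ can be used only at $x=1$, and the others can be used only finitely often without leaving $[0,1]$. So $(T_J,x)$ is safe if and only if $1/x$ is a product of powers of elements of $J$, and then it lies in a finite invariant set.

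Consider a test of counter $j$ on an encoded value. The $T$-branch of the first rule is safe exactly when $n_j=0$, and that of the second exactly when $n_j>0$. Hence the encoding of a non-halting configuration is safe if and only if the encoding of its successor is safe.

If $M$ rejects, then $(q_0,1)$ is unsafe by backward induction. Otherwise the encoded run, together with the finite sets certifying its tests, is invariant. This set is finite if $M$ accepts.

It remains to make the program expanding. Add a location $\mathsf{dbl}$ with one empty rule. Then replace every rule $r$, including that one, by the two rules

$$r\cup\{(\mathsf{dbl},\,2x)\}\qquad\text{and}\qquad r\cup\{(\mathsf{dbl},\,2x-1)\}.$$

For every $x\in[0,1]$, one of $2x$ and $2x-1$ lies in $[0,1]$. So all pairs $(\mathsf{dbl},x)$ are safe, and the safety of the other pairs is unchanged. These two maps do not increase denominators, so finite rational invariant sets extend to finite rational invariant sets.

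In a rule with $n$ old branches, give each old branch $e$ the probability $\min(1,\alpha_e^2)/(4n)$, and give the rest to the new branch. The old branches together contribute at most $1/4$ to (4), and so does the new one. ∎

#### From affine programs to scores

A *scored MDP of horizon $m$* is an MDP $\Lambda$ without weights, equipped with rational functions $c_1,\dots,c_m$ on state-action pairs. Under a strategy, the *score* of a consistent history $h$ of length $t$ is

$$\mathrm{sc}(h)=\mathbb E_h\Big[\sum_{j=1}^m c_j(s_{t+j-1},a_{t+j-1})\Big].$$

**Lemma 6.** *From an expanding affine program and a location $q_0$, one can compute a scored MDP of horizon $3$ that has a strategy with all scores nonnegative if and only if $(q_0,1)$ is safe. If $(q_0,1)$ lies in a finite rational invariant set, the strategy can be chosen simple.*

*Proof.* Add a dummy branch $e_0$ with target $q_0$ and the identity map. The states are $[e]$ and $[e,r]$, where $e$ is a branch and $r$ is a rule of $q_e$. The initial state is $[e_0]$.

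- In $[e]$, the actions are the pairs $(r,\xi)$ with $r$ a rule of $q_e$ and $\xi\in\{0,1\}$. In $[e_0]$, only $\xi=1$ is allowed. The action $(r,\xi)$ leads to $[e,r]$.
- In $[e,r]$, the actions are $\zeta\in\{0,1\}$. Both lead to $[e']$ with probability $\theta_{e'}$, for each $e'\in r$.

The score functions are the following.

| State and action | $c_1$ | $c_2$ | $c_3$ |
|---|---|---|---|
| $[e]$, $(r,\xi)$ | $-\xi$ | $(2\beta_e\xi-\beta_e^2)/\alpha_e^2$ | $(\xi-\beta_e)/\alpha_e$ |
| $[e,r]$, $\zeta$ | $\zeta$ | $0$ | $-\zeta/\alpha_e^2$ |

Fix a strategy. Call a consistent history *main* if it ends in a state $[e]$. For such a history $h$, let $X(h)$ and $Y(h)$ be the conditional expectations of the next $\xi$ and of the next $\zeta$. Both lie in $[0,1]$. Put

$$D(h)=X(h)^2-Y(h),\qquad \hat X(h)=\frac{X(h)-\beta_e}{\alpha_e},\qquad \hat Y(h)=\frac{Y(h)-2\beta_eX(h)+\beta_e^2}{\alpha_e^2}.$$

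Expanding the square gives

$$\hat X(h)^2-\hat Y(h)=D(h)/\alpha_e^2. \tag{5}$$

Let $h^+$ and $h'$ be the random extensions of $h$ by one and two steps. Then $h'$ is main, and we call its last state $[e']$. From the table,

$$\mathrm{sc}(h)=\mathbb E_h[\hat X(h')]-X(h),\qquad \mathrm{sc}(h^+)=\mathbb E_{h^+}[\zeta]-\mathbb E_{h^+}[\hat Y(h')]. \tag{6}$$

*Suppose first that $(q_0,1)$ lies in an invariant set $Z$.* Fix a witnessing rule for each element of $Z$. The controller stores a number $x$, initially $1$, such that $(q_e,x)\in Z$ whenever the state is $[e]$. It selects the witnessing rule and plays $\xi=1$ with probability $x$. It then plays $\zeta=1$ with probability $x^2$. On reaching $[e']$, it replaces $x$ by $f_{e'}(x)$.

Under this strategy, $\hat X(h')=x$ and $\hat Y(h')=x^2$, so all scores are zero by (6). The strategy is simple when $Z$ is finite and rational.

*Suppose now that all scores are nonnegative.* We use (6), averaging its second equation over $h^+$. For every main history $h$, this gives

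$$0\le X(h)\le\mathbb E_h[\hat X(h')],\qquad \mathbb E_h[\hat Y(h')]\le Y(h).$$

Together with (5), we obtain

$$
\begin{aligned}
D(h)&\le \mathbb E_h[\hat X(h')]^2-Y(h)\\
&\le \mathbb E_h[\hat X(h')]^2-\mathbb E_h[\hat Y(h')]\\
&=\mathbb E_h\big[D(h')/\alpha_{e'}^2\big]-\mathrm{Var}_h\big(\hat X(h')\big).
\end{aligned} \tag{7}
$$

Let $D^*$ be the supremum of $D$ over all main histories. The initial history $h_0$ has $X(h_0)=1$, so $0\le D(h_0)\le D^*\le1$. Whichever rule is played, (4) bounds the expectation of $1/\alpha_{e'}^2$ by $1/2$. Hence (7) yields $D^*\le D^*/2$. It follows that $D\le0$ on all main histories, and that $D(h_0)=0$.

Now let $D(h)=0$. The last line of (7) is at most zero, so equality holds throughout. This has three consequences:

- $D(h')=0$ for every consistent two-step extension $h'$;
- the variance vanishes, so $\hat X(h')$ is the same for all these extensions;
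- $X(h)^2=\mathbb E_h[\hat X(h')]^2$, so this common value, being nonnegative, is $X(h)$.

Therefore $X(h')=f_{e'}(X(h))$ for every such $h'$. Take any rule played with positive probability at $h$. Since $\theta$ has full support, each of its branches occurs in a consistent extension. Thus

$$Z=\{(q_e,X(h)) : h\text{ is main, ends in }[e],\text{ and }D(h)=0\}$$

is invariant. It contains $(q_0,1)$. ∎

#### From scores to deadlines

We state the last lemma with explicit constants, since Section 4 needs them.

**Lemma 7.** *Let $\Lambda$ be a scored MDP of horizon $m$ with all $|c_j|\le C$, for a rational $C\ge1$. Let $\ell\ge m$, and let $b\in(0,1)$ and $\gamma>0$ be rationals with $m\gamma<1-b$. Put*

$$p=\gamma\sum_{j=1}^m(m+1-j)\,b^{j-1},\qquad \eta=\frac{b^{m-1}\min(\gamma,\ 1-b-m\gamma)}{3C}.$$

*One can build, in time polynomial in $\ell$ and the size of these data, an MDP $\Gamma$ with weights in $\{0,1\}$ and the following property. For every $\delta\ge0$, some strategy of $\Gamma$ meets deadline $\ell$ with probability $p-\eta\delta$ if and only if some strategy of $\Lambda$ has all scores at least $-\delta$. Simple strategies of $\Lambda$ give simple strategies of $\Gamma$.*

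*Proof.* Note that $p\le m\gamma/(1-b)<1$. For each state-action pair of $\Lambda$, define $F_0=1-b$, $F_{m+1}=0$, and

$$F_j(s,a)=(m+1-j)\gamma+\eta\,c_j(s,a)/b^{j-1}\qquad(1\le j\le m).$$

The choice of $\eta$ ensures that $F_0>F_1>\dots>F_{m+1}$.

The MDP $\Gamma$ has the states of $\Lambda$, the same initial state, and a deterministic chain of new states

$$d_\ell\to d_{\ell-1}\to\dots\to d_0\to s_{init}.$$

In a state $s$ of $\Lambda$, the action $a$ leads

- to each state $s'$ of $\Lambda$ with probability $b\,\mathbb P(s,a,s')$;
- to $d_{\ell-i}$ with probability $F_i(s,a)-F_{i+1}(s,a)$, for $0\le i\le m$.

The edges that enter or leave $d_0$ have weight $1$. All others have weight $0$.

From a state of the chain, the deadline is met surely. Consider a history $h$ of length $t$ that ends in a state of $\Lambda$. If the $j$-th step after $h$ leaves $\Lambda$ for $d_{\ell-i}$, then $d_0$ is entered at step $j+\ell-i$. This is within the deadline exactly when $i\ge j$. Given the state and action of that step, such an exit has probability $F_j$ for $j\le m$, and probability zero for $j>m$.

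The path stays in $\Lambda$ for $j-1$ steps with probability $b^{j-1}$. Conditioned on this, it moves according to the transition probabilities of $\Lambda$. So the probability of meeting the deadline is

$$\sum_{j=1}^m b^{j-1}\,\mathbb E_h\big[F_j(s_{t+j-1},a_{t+j-1})\big]=p+\eta\,\mathrm{sc}(h), \tag{8}$$

where the expectation and the score are computed in $\Lambda$.

A strategy of $\Gamma$ restricts to the histories that have not left $\Lambda$. This gives a strategy of $\Lambda$ whose consistent histories are consistent in $\Gamma$. Conversely, a strategy of $\Lambda$ can be played in $\Gamma$ by restarting it after each visit to $d_0$, which preserves simplicity. Both directions now follow from (8). ∎

*Proof of Theorem 4.* Apply Lemmas 5 and 6 to $M$. Then apply Lemma 7 with

$$m=3,\qquad b=\frac{1-p}2,\qquad \gamma=\frac{p}{3+2b+b^2},\qquad \delta=0.$$

We have $3\gamma<p<1-b$, and the threshold given by Lemma 7 is the prescribed $p$. This proves both items. The first item and Proposition 2 give coRE-completeness. An algorithm for a class containing the simple strategies would separate the accepting machines from the rejecting ones. ∎

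If we label $d_0$ by $\mathsf{Good}$, then meeting the deadline in $\Gamma_M$ is the same as satisfying (1). So synthesis is undecidable for each fixed formula (1) with $\ell\ge3$ and $0<p<1$.

In [1], prefix independence leads to more efficient algorithms. Here it does not even allow approximation. Call a consistent history *failing* if the next window is good with probability less than $p$.

**Corollary 8.** *Let $v$ be the supremum, over the strategies of $\Gamma_M$, of the probability that only finitely many prefixes of the path are failing. Then $v=0$ if $M$ rejects, and $v=1$ otherwise.*

*Proof.* The second case follows from Theorem 4. Suppose that $M$ rejects. By the proof of Proposition 2, there is an $N$ such that every strategy violates (2) at a history of length at most $N$. The largest of these finitely many violations is a positive continuous function on the compact set of realization weights, so it is at least some $\kappa>0$. A violation at $h$ is at most $r(h)$. Hence every strategy reaches a failing history within $N$ steps with probability at least $\kappa$.

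This applies to the continuation of any strategy after any visit to $s_{init}$, and such visits almost surely occur infinitely often. Fix $n$, and consider the event that some prefix longer than $n$ is failing. Almost surely, its conditional probability is at least $\kappa$ at infinitely many times. By Lévy's zero-one law, the event has probability one. This holds for every $n$, so $v=0$. ∎

## 4 Approximating the Probability

The *gap problem* has an additional input $\varepsilon\in(0,1/2]$. The answer must be yes if a $(p,\ell,\lambda)$-winning strategy exists, and no if no $(p-\varepsilon,\ell,\lambda)$-winning strategy exists. An algorithm for it approximates the optimal probability by binary search.

### 4.1 Algorithm

**Theorem 9.** *Let $\omega$ be the number of distinct weights of $\Gamma$. The gap problem can be solved in time $(\omega\ell/\varepsilon)^{O(\ell)}$ times a polynomial in the input size.*

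*Proof.* Let $\delta=1/\lceil\ell/\varepsilon\rceil$. A *mode* is a triple $(s,u,v)$, where $s$ is a state, $u$ is a sequence of $\ell-1$ weights, and $v=(v_1,\dots,v_{\ell-1})$ has entries in $\{0,\delta,2\delta,\dots,1\}$. The sequence $u$ records the recent past, which we pad initially with an arbitrary fixed sequence $u_0$. The number $v_j$ is a probability promised to the window that opened $j$ steps ago. By convention, $v_0=p-\varepsilon$.

A set $Z$ of modes *sustains* $(s,u,v)$ if there is a distribution on pairs $\big(w,(s',u',v')\big)$ such that:

- $(s',u',v')\in Z$, and $u'$ consists of the last $\ell-1$ entries of $uw$;
- the law of $(w,s')$ lies in $\Delta_s$;
- $\mathbb E[v'_{j+1}]\ge v_j$ for $0\le j<\ell$, where $v'_\ell$ is $1$ if $uw$ is good and $0$ otherwise.

This condition is a linear program. The algorithm starts from all modes, and repeatedly deletes a mode that the current set does not sustain. It ends with the greatest set that sustains all its members, and answers yes if this set contains a mode $(s_{init},u_0,v)$. There are at most $|S|\,(\omega(1+1/\delta))^{\ell-1}$ modes, which gives the running time.

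Suppose that the answer is yes. Following the sustaining distributions defines a controlled process, whose filtration records the modes and weights. Chaining the inequalities for $j=0,\dots,\ell-1$ over $\ell$ consecutive steps shows that each window is good with conditional probability at least $p-\varepsilon$. Lemma 1 gives a $(p-\varepsilon,\ell,\lambda)$-winning strategy.

Conversely, fix a $(p,\ell,\lambda)$-winning strategy. For a consistent history $h$ and $0\le j\le \ell$, let $P_j(h)$ be the probability that the last $j$ weights, followed by the next $\ell-j$ weights, form a good sequence. Then $P_0(h)\ge p$ and $P_j(h)=\mathbb E_h[P_{j+1}(h')]$, where $h'$ extends $h$ by one step.

For $1\le j<\ell$, let $v_j(h)$ be $\max\big(0,\,P_j(h)-(\ell-1-j)\delta\big)$, rounded down to a multiple of $\delta$. Put $v_\ell(h)=P_\ell(h)$. Then $v_j(h)\ge P_j(h)-(\ell-j)\delta$ for $1\le j\le\ell$. Hence, for $0\le j<\ell$,

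$$\mathbb E_h[v_{j+1}(h')]\ \ge\ \max\big(0,\ P_j(h)-(\ell-1-j)\delta\big).$$

The right-hand side is at least $v_j(h)$ for $j\ge1$, and at least $p-\varepsilon$ for $j=0$. So the set of modes of consistent histories sustains all its members, and the answer is yes. ∎

### 4.2 Hardness

**Theorem 10.** *With $\ell$ and $1/\varepsilon$ given in unary, the gap problem is EXPTIME-complete, already for deadlines.*

*Proof.* Membership follows from Theorem 9. For hardness, we simulate an alternating Turing machine that uses a polynomial number $n$ of cells on its input. Acceptance for such machines is EXPTIME-complete [16].

We assume the following standard form. Configurations are words of length $n$ over an alphabet $\Sigma$, bordered by a symbol $\#\in\Sigma$. In each round, one bit is chosen, by the existential and the universal player in turn. The new content of a cell is a function of this bit and of the old contents of the cell and its two neighbours. The initial configuration has no rejecting symbol, and the input is accepted if and only if the existential player can avoid rejecting symbols forever.

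*The scored MDP.* The MDP $\Lambda$ writes one *output bit* per step. A symbol is written as a block of $|\Sigma|$ bits with a single $1$. A row consists of $n$ symbols followed by $\#\#$. The first row is the initial configuration. In later rows, the controller chooses each of the $n$ symbols at the first step of its block, among the non-rejecting symbols.

The bit of a round is chosen at the last step of the first block of the row. The controller chooses it in existential rounds. In universal rounds, it is a fair coin tossed in a state with one action. All other transitions are deterministic.

The state records the position in the row, whether the row is the first, whose turn it is, the bit of the round, and the current and three preceding symbols. It also carries a *demand bit*. During block $i+2$, for $1\le i\le n$, the demand bits spell the code of the new content of cell $i$. In the first two blocks they are zero.

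Block $i$ of the next row starts $n$ blocks after block $i+2$. Let $\ell=n|\Sigma|+1$. Let $c_1$ be minus the demand bit, let $c_\ell$ be the output bit, and let all other $c_j$ be zero.

Let $B_t$ be the event that the demand at step $t$ is $1$ and the output at step $t+\ell-1$ is $0$. A path avoids all events $B_t$ exactly when it spells the computation determined by the chosen bits. So if the input is accepted, some strategy has all scores nonnegative.

*Robustness.* Suppose that the input is rejected, and that some strategy has all scores at least $-\delta$, where $\delta=1/(20\ell)$. Then $\Pr_h(B_t)\le\delta$ for every consistent $h$ of length $t$. Put $\nu=4^{-1/\ell}$ and

$$\Phi(h)=\sum_{i=0}^{t}\nu^{\,t-i}\,\Pr\nolimits_h(B_i).$$

Initially $\Phi\le\delta$, and one-step extensions $h'$ satisfy $\mathbb E_h[\Phi(h')]\le\nu\,\Phi(h)+\delta$.

We build a consistent path. At a coin toss, follow a winning strategy of the universal player, viewed as a function of the earlier bits. As $\Phi\ge0$, its new value is at most twice its expectation. At every other step, choose a consistent extension where $\Phi$ is at most its expectation. Coin tosses are at least $\ell$ steps apart, so all along this path

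$$\Phi\ \le\ \sum_{i\ge0}\delta\,\nu^i\,2^{1+i/\ell}\ =\ 2\delta\sum_{i\ge0}2^{-i/\ell}\ \le\ 4\ell\delta\ =\ \frac15.$$

If some $B_i$ occurred on the path, then $\Phi$ would be at least $\nu^\ell=1/4$ at time $i+\ell$. Hence the path spells a correct computation in which the universal player follows a winning strategy. This computation contains a rejecting symbol, which $\Lambda$ cannot write. This is a contradiction.

Finally, apply Lemma 7 with $m=\ell$, $b=1-1/\ell$, $\gamma=1/(2\ell^2)$ and $C=1$. Since $b^{\ell-1}\ge1/3$, we have $\eta\ge1/(18\ell^2)$. Taking $\varepsilon=1/(360\ell^3)\le\eta\delta$ completes the reduction. ∎

## 5 Approximating the Deadline

In this section, the weights are in $\{0,1\}$. Let $\ell^*$ be the shortest deadline that some strategy of $\Gamma$ meets with probability $p$, or $\infty$ if there is none.

### 5.1 Algorithm

**Theorem 11.**

1. *Given $\Gamma$ and $p$ with $\ell^*<\infty$, one can compute an integer $L$ with $\ell^*\le L\le\lceil3\ell^*/2\rceil$.*
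2. *There is an algorithm that answers yes if deadline $\ell$ can be met with probability $p$, and no if deadline $\lfloor(1+\varepsilon)\ell\rfloor$ cannot be met with probability $p-\varepsilon$. It runs in time $2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}$ times a polynomial in $\ell$ and the input size.*

We group the steps into blocks of length $g$. The MDP $\Gamma^g$ has states $S\times\{0,1\}$ and initial state $(s_{init},0)$. Its actions in $(s,i)$ are the deterministic strategies of $\Gamma$ for $g$ steps from $s$. Such an action leads to $(s',i')$ with the probability that these steps end in $s'$ and have largest weight $i'$. The corresponding edge has weight $i'$.

Every randomized strategy for $g$ steps is a mixture of deterministic ones. Hence $\Delta_{(s,i)}$ is the set of laws of the outcome of a block under all strategies of $\Gamma$ from $s$.

**Lemma 12.** *If $\Gamma$ can meet a deadline $\ell\le kg$ with probability $p$, then $\Gamma^g$ can meet deadline $k$ with probability $p$. If $\Gamma^g$ can meet deadline $k$ with probability $p$, then $\Gamma$ can meet deadline $(k+1)g-1$ with probability $p$.*

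*Proof.* For the first claim, observe a winning strategy of $\Gamma$ at the multiples of $g$. This is a controlled process of $\Gamma^g$, and Lemma 1 applies.

For the second, execute in $\Gamma$ the actions selected by a winning strategy of $\Gamma^g$. This is a controlled process of $\Gamma$, whose filtration records the path and the actions of $\Gamma^g$ already begun. Given a time $t$, let $t'\le t+g-1$ be the first multiple of $g$ with $t'\ge t$. Conditioned on $\mathcal F_{t'}$, a weight $1$ occurs in the next $kg$ steps with probability at least $p$. The same bound holds conditioned on $\mathcal F_t$, and Lemma 1 applies again. ∎

*Proof of Theorem 11.* For the first item, use Theorem 3 to find the least $g$ such that $\Gamma^g$ can meet deadline $2$ with probability $p$. Return $L=3g-1$. Lemma 12 gives $g\le\lceil\ell^*/2\rceil$ and $\ell^*\le L$. Hence $L\le\lceil3\ell^*/2\rceil$.

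For the second item, let $g=1+\lfloor\varepsilon\ell/2\rfloor$ and $k=\lceil\ell/g\rceil$. Then

$$k\le\lceil2/\varepsilon\rceil\qquad\text{and}\qquad (k+1)g-1\le\ell+2(g-1)\le(1+\varepsilon)\ell.$$

By Lemma 12, it suffices to run the algorithm of Theorem 9 on $\Gamma^g$ with deadline $k$.

There is no need to list the actions of $\Gamma^g$, because that algorithm uses them only through the polytopes $\Delta_{(s,i)}$. Consider $g$ steps of $\Gamma$, with one extra bit recording whether a weight $1$ has occurred. The probabilities of its state-action pairs at the successive times form a flow polytope, whose description has size polynomial in $|\Gamma|$ and $g$. The set $\Delta_{(s,i)}$ is a linear image of this polytope. Using this description in the linear programs gives the stated running time. ∎

By Theorem 10, applied with $\varepsilon<1/\ell$, the dependence on $1/\varepsilon$ cannot be made polynomial.

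### 5.2 Hardness

**Theorem 13.** *Fix a rational $p\in(0,1)$, a ratio $\rho<4/3$ and a constant $K$. No algorithm returns, for every $\Gamma$ with $\ell^*<\infty$, a number $L$ with $\ell^*\le L\le\rho\,\ell^*+K$.*

*Proof.* Choose an integer $N\ge 1$ with $3\rho N+K<4N$. Take the MDP $\Gamma_M$ of Theorem 4 for deadline $3$, and insert $N-1$ forced steps of weight $0$ before each of its moves. The strategies of the two MDPs correspond to each other.

Every window of length $3N$ contains the next three original moves. So $\ell^*\le3N$ if $M$ does not reject. A window of length $4N-1$ that starts at a multiple of $N$ contains only the next three original moves. So $\ell^*\ge4N$ if $M$ rejects.

In both cases $\ell^*$ is finite, since every strategy of $\Gamma_M$ meets deadline $4$ with probability $1-b>p$. Testing whether $L<4N$ would therefore decide whether $M$ rejects. ∎

## 6 Conclusion

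The probabilistic window problem of [1] is decidable exactly for windows of length at most two. From length three on, a single soft deadline can simulate an arbitrary computation. Allowing any positive error in the probability restores decidability. Table 1 collects the results.

| Problem | Complexity | Hardness |
|---|---|---|
| Exact, $\ell\le2$ | PSPACE | – |
| Exact, any fixed $\ell\ge3$ | coRE | coRE-hard |
| Probability within $\varepsilon$ ($\ell$ and $1/\varepsilon$ in unary) | EXPTIME; polynomial for fixed $\ell$ | EXPTIME-hard |
| Shortest deadline | computable within $\lceil 3\ell^*/2\rceil$ | not computable within any ratio below $4/3$ |
| Deadline and probability both relaxed by $\varepsilon$ | $2^{O(\varepsilon^{-1}\log\varepsilon^{-1})}\cdot\mathrm{poly}$ | not polynomial in $1/\varepsilon$ |

*Table 1: Complexity and hardness of probabilistic window problems in MDPs. All lower bounds hold with weights in $\{0,1\}$.*

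We have not determined the exact complexity for $\ell=2$, nor the best computable ratio for the shortest deadline, which lies between $4/3$ and $3/2$.
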